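\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\pp}{\bar\partial}
\newcommand{\KK}{\mathcal K(V,C_S)}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Algebraic convergence of cscK surfaces]{On the algebraic convergence of non-collapsed polarized cscK surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Zhang and Zhou proved that a Gromov--Hausdorff limit of non-collapsed polarized constant scalar curvature K\"ahler (cscK) surfaces is also a limit in a Hilbert scheme. We give a short proof that needs no analysis of bubbles. The Hilbert polynomial is read off at negative integers. There, by Serre duality, it counts sections of adjoint bundles, whose $L^2$-theory requires no Ricci curvature bound. As an application we obtain the partial $C^0$-estimate for these surfaces, answering a question of Zhang and Zhou.
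\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be a compact connected complex surface and $(L,h)$ a Hermitian holomorphic line bundle on it whose curvature $\omega=\ii\Theta_h$ is a K\"ahler form. We call $(X,L,h)$ a polarized cscK surface if the scalar curvature $S_\omega=\tr_\omega\Ric_\omega$ is constant. Following \cite{ZZ}, we write $\KK$ for the class of those that satisfy $\vol(X)\le V$, $|S_\omega|\le 1$ and the Sobolev inequality
\begin{equation}\label{eq:sob}
\|f\|_{L^4}^2\le C_S\bigl(\|\nabla f\|_{L^2}^2+\vol(X)^{-1/2}\|f\|_{L^2}^2\bigr),\qquad f\in W^{1,2}(X).
\end{equation}
By the work of Tian and Viaclovsky \cite{TV1,TV2,TV3} (see also \cite{And}), every sequence $(X_j,L_j)$ in this class has a subsequence converging to a polarized K\"ahler orbifold $(X_\infty,L_\infty)$. The convergence is in the Gromov--Hausdorff sense, and it is smooth away from finitely many points. We recall the precise meaning in Section~\ref{sec:compact}.

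\subsection{Main results}
Our purpose is to give a short proof of the main theorem of Zhang and Zhou.

\begin{theorem}[{\cite[Theorem 1.1]{ZZ}}]\label{thm:main}
Let $(X_j,L_j)\in\KK$ converge to $(X_\infty,L_\infty)$. After passing to a subsequence, there are integers $k_0,N_0$, a Hilbert scheme $\mathcal B$ with its flat projective universal family $\mathcal X\subset\mathcal B\times\mathbb P^{N_0}$, and closed points $b_j\to b_\infty$ in the Euclidean topology of $\mathcal B$, such that
\[
(\mathcal X_{b_j},\mathcal O(1))\cong(X_j,L_j^{k_0}),\qquad
(\mathcal X_{b_\infty},\mathcal O(1))\cong(X_\infty,L_\infty^{k_0}).
\]
\end{theorem}

Under Ricci curvature bounds, statements of this kind are due to Tian \cite{Tian} and Donaldson--Sun \cite{DS}. The difficulties for cscK metrics are discussed by Donaldson in \cite{Don}. Without a Ricci bound, the main problem is to show that the Hilbert polynomial does not jump in the limit.

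Zhang and Zhou solve this problem by constructing a tree of ALE bubbles. They prove a curvature estimate on the necks, an energy identity and identities for Betti numbers, and then add up the orbifold Gauss--Bonnet and signature formulas over the tree. They also give shorter arguments in two special cases: when $K_{X_\infty}\cdot L_\infty<0$, and when $K_{X_\infty}$ is Cartier \cite[Remarks 4.7 and 4.8]{ZZ}. More recently, Li, Wang and Zheng \cite{LWZ} identified orbifold limits of the Calabi flow with Hilbert scheme limits for classes in the controlled cone. There the surface is rational and $c_1(X)\cdot[\omega]>0$, and these facts are used to exclude the jump. The proof below needs no assumption of either kind.

The proofs in \cite{Tian,DS} go through a lower bound for the Bergman function
\[
\rho_{k,X}=\sum_\alpha|s_\alpha|^2,\qquad \{s_\alpha\}\text{ an $L^2$-orthonormal basis of }H^0(X,L^k).
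\]
Whether this partial $C^0$-estimate holds on $\KK$ is left open in \cite[Problem 8.1]{ZZ}. We show that it follows from the convergence of sections.

\begin{theorem}\label{thm:C0}
There are an integer $k_1\ge1$ and a number $b>0$, depending only on $V$ and $C_S$, such that $\rho_{k_1,X}\ge b$ everywhere on $X$, for all $(X,L)\in\KK$.
\end{theorem}

Bergman estimates for the polarized Calabi flow are reported in \cite{LWZ} from a companion paper that we have not been able to consult. They may overlap with Theorem~\ref{thm:C0} in that setting.

\subsection{Ideas of the proof}
Let $P_j$ and $P_\infty$ be the Hilbert polynomials of $(X_j,L_j)$ and $(X_\infty,L_\infty)$. For $k$ large and divisible, and then $j$ large, we prove
\begin{equation}\label{eq:chain}
P_j(-k)=h^0(X_j,K_{X_j}\otimes L_j^k)=h^0(X_\infty,K_{X_\infty}\otimes L_\infty^k)=P_\infty(-k).
\end{equation}
The outer equalities are Serre duality and vanishing. The middle one holds because the Ricci tensor drops out of the analysis of $K\otimes L^k$. The Bochner formula for a holomorphic section involves only the scalar curvature, so sections on $X_j$ pass to the limit. H\"ormander's estimate involves only the curvature of $L^k$, so sections on the limit can be carried back to $X_j$. Three values of $k$ then give $P_j=P_\infty$.

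The closest earlier argument is \cite[Remark 4.8]{ZZ}, and the idea of using adjoint bundles comes from there. That remark compares constant terms in the Riemann--Roch formula for Cartier divisors, and for this reason is confined to limits with canonical singularities. Our observation is that Serre duality can replace Riemann--Roch, and that it holds on every normal projective surface, whether or not $K$ is Cartier. The technique of cutting off a section and correcting it by H\"ormander's estimate is that of \cite{Tian,DS}. The compactness of sections of $L^k$ is standard; see \cite[Section 2.4]{ZZ}.

No result of \cite{ZZ} is used in the proofs. We do not reprove the other theorems of that paper, on Bergman asymptotics, Zariski openness, moduli spaces and Sobolev constants.

\subsection{Outline of the paper}
Section~\ref{sec:prelim} states the published results that we use and describes the limit as a projective surface. Section~\ref{sec:sections} proves the two inequalities that make up the middle of \eqref{eq:chain}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:flat}. Section~\ref{sec:discussion}, which is not needed for Theorem~\ref{thm:main}, contains the proof of Theorem~\ref{thm:C0} and comments on the hypotheses.

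\medskip
\noindent\textbf{Notation and conventions.}
We write $\|\cdot\|$ for the $L^2$-norm with respect to $\omega^2/2$. This differs from the normalization of $\rho_{k,X}$ in \cite{ZZ} by a factor $k^2$, which does not affect Theorem~\ref{thm:C0}. Constants $C$ may depend on the limit and on $k$, but not on $j$ or $\delta$. Analytic and algebraic objects on projective varieties are identified by GAGA.

\section{Preliminaries}\label{sec:prelim}

\subsection{Boundedness and the $L^2$-estimate}
On $\KK$ we have $\vol(X)=2\pi^2L^2\ge1$ and $4\pi^2K_X\cdot L=-S_\omega\vol(X)$. Thus $L^2$ and $|K_X\cdot L|$ are bounded, and the following theorem applies.

\begin{theorem}[Matsusaka, Koll\'ar--Matsusaka \cite{Mat,KoMa}]\label{thm:mat}
Smooth polarized surfaces $(X,L)$ with $L^2$ and $|K_X\cdot L|$ bounded form a bounded family. In particular, they have finitely many diffeomorphism types, and there is a common $m_0$ such that $L^k$ is very ample and has no higher cohomology for all $k\ge m_0$.
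\end{theorem}

We use the Kodaira--H\"ormander estimate only for forms of top degree, where it holds with no hypothesis on the Ricci curvature.

\begin{theorem}[{\cite[Chapters VII and VIII]{Dem}}]\label{thm:hor}
Let $X$ be compact K\"ahler with $\omega=\ii\Theta_h(L)$, and let $k\ge1$. Then $H^i(X,K_X\otimes L^k)=0$ for $i>0$. Moreover, a smooth section $\sigma$ of $K_X\otimes L^k$ that is orthogonal to all holomorphic sections satisfies $k\|\sigma\|^2\le\|\pp\sigma\|^2$.
\end{theorem}

\subsection{Orbifold compactness}\label{sec:compact}
By Theorem~\ref{thm:mat}, Betti numbers and Chern numbers are bounded on $\KK$. So is $\int|\Rm|^2$, being a linear combination of $c_1^2$, $c_2$ and $\int S_\omega^2$ \cite{Cal}. The theory of Tian and Viaclovsky therefore applies. It supplies the limit to which Theorem~\ref{thm:main} refers.

\begin{theorem}[\cite{TV1,TV2,TV3}]\label{thm:TV}
There is a constant $V_1$ such that $\vol B(x,t)\le V_1t^4$ for all balls in all members of $\KK$. Every sequence in $\KK$ has a subsequence converging in the Gromov--Hausdorff sense to a compact connected K\"ahler orbifold surface $(X_\infty,\omega_\infty)$. The convergence is smooth outside a finite set $\Sigma$ that contains the singular points.
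\end{theorem}

We may assume $\Sigma\neq\emptyset$, and we put
\[
X^\circ=X_\infty\setminus\Sigma,\qquad \Omega_\delta=\{x\in X_\infty: d(x,\Sigma)>\delta\}.
\]
Each point of $\Sigma$ has a neighborhood $B/\Gamma$. Here $B\subset\mathbb C^2$ is a ball, $\Gamma\subset U(2)$ is a finite, possibly trivial, group acting freely on $B\setminus\{0\}$, and $\omega_\infty$ lifts to a smooth K\"ahler form on $B$.

Smooth convergence means that there are open sets $U_j$ exhausting $X^\circ$ and open embeddings $\chi_j:U_j\to X_j$ under which the metrics and complex structures converge in $C^\infty_{\rm loc}(X^\circ)$. Also $\chi_j(x)\to x$ in the Gromov--Hausdorff sense, locally uniformly in $x$.

The convergence in Theorem~\ref{thm:main} is polarized, which can always be arranged by taking a further subsequence \cite[Section 2.1]{DS}. That is, there are a Hermitian holomorphic line bundle $(L_\infty,h_\infty)$ on $X^\circ$ with curvature $\omega_\infty$, and smooth isomorphisms $L_\infty|_{U_j}\cong\chi_j^*L_j$ under which the Chern connections converge in $C^\infty_{\rm loc}$. After multiplying the isomorphisms by constants, the Hermitian metrics converge too. We fix such a sequence.

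The volume bound implies
\begin{equation}\label{eq:tail}
\limsup_{j\to\infty}\vol\bigl(X_j\setminus\chi_j(\Omega_\delta)\bigr)\le C\delta^4 .
\end{equation}
Indeed, for each $p\in\Sigma$ choose points $p_j\to p$. If $y\in X_j$ is at distance at least $3\delta$ from all the $p_j$, then $y$ is $o(1)$-close to $\chi_j(x)$ for some $x\in\Omega_{2\delta}$. Since $\chi_j$ is almost isometric on $B(x,\delta)\subset\Omega_\delta$, the image of this ball contains $B(\chi_j(x),\delta/2)$, and hence $y$. So for large $j$ the set in \eqref{eq:tail} is covered by $|\Sigma|$ balls of radius $3\delta$.

\subsection{The limit as a projective surface}
Write $\omega_\infty=\ii\partial\pp\varphi$ in a chart $B/\Gamma$, with $\varphi$ smooth and $\Gamma$-invariant on $B$. The metric $e^\varphi h_\infty$ is flat on $(B\setminus\{0\})/\Gamma$, whose fundamental group is $\Gamma$. So $L_\infty^{|\Gamma|}$ has a holomorphic frame there of squared norm $e^{-|\Gamma|\varphi}$. Using these frames, a power of $L_\infty$ extends to a line bundle on $X_\infty$ whose metric is smooth and positively curved in the orbifold sense.

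By Baily's embedding theorem \cite{Bai}, such a bundle is ample. Thus $X_\infty$ is a normal projective surface, and we can fix $r\ge1$ such that $L_\infty^r$ is a very ample line bundle on it. \emph{From now on, until Section~\ref{sec:discussion}, $k$ denotes a positive multiple of $r$.} Define polynomials of degree two by
\[
P_j(m)=\chi(X_j,L_j^m)\quad(m\in\mathbb Z),\qquad
P_\infty(m)=\chi(X_\infty,L_\infty^m)\quad(m\in r\mathbb Z).
\]

\begin{lemma}\label{lem:serre}
The space $H^0(X^\circ,K_{X^\circ}\otimes L_\infty^k)$ is finite dimensional and consists of bounded sections. For large $k$ its dimension is $P_\infty(-k)$.
\end{lemma}

\begin{proof}
In a chart, a section lifts to a holomorphic $2$-form on $B\setminus\{0\}$ times a frame as above. The form extends to $B$ by Hartogs' theorem, so the section is bounded.

A normal projective surface is Cohen--Macaulay, and its dualizing sheaf $K_{X_\infty}$ is the reflexive extension of the canonical bundle of the smooth locus \cite[Proposition 5.75]{KM}. Sections of a reflexive sheaf on a normal surface extend across finite sets. So our space is $H^0(X_\infty,K_{X_\infty}\otimes L_\infty^k)$, which is finite dimensional. Serre duality on a Cohen--Macaulay projective surface \cite[III, Corollary 7.7]{Har} states that
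\[
H^i(X_\infty,K_{X_\infty}\otimes L_\infty^k)\cong H^{2-i}(X_\infty,L_\infty^{-k})^*.
\]
Hence $\chi(X_\infty,K_{X_\infty}\otimes L_\infty^k)=P_\infty(-k)$. For large $k$ the groups with $i>0$ are zero by Serre vanishing.
\end{proof}

\section{Holomorphic sections along the sequence}\label{sec:sections}

Fix $k$ and $a\in\{0,1\}$, and put
\[
E_j=K_{X_j}^a\otimes L_j^k,\qquad E_\infty=K_{X^\circ}^a\otimes L_\infty^k .
\]
On any compact subset of $X^\circ$ and for large $j$, taking the $(2,0)$-part of a form with respect to the complex structure of $X_j$ is an isomorphism $K_{X^\circ}\to\chi_j^*K_{X_j}$. We use it to identify $E_\infty$ with $\chi_j^*E_j$. The metric and Chern connection of $K_{X_j}$ are induced by the K\"ahler metric and its Levi-Civita connection. So the metrics, connections and $\pp$-operators of the $E_j$ converge to those of $E_\infty$ in $C^\infty_{\rm loc}(X^\circ)$.

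\subsection{Passing sections to the limit}

\begin{lemma}\label{lem:limit}
Let $s_{j,0},\dots,s_{j,N}\in H^0(X_j,E_j)$ be orthonormal, for infinitely many $j$. Then a subsequence converges in $C^\infty_{\rm loc}(X^\circ)$ to an orthonormal system in $H^0(X^\circ,E_\infty)$. In particular, $h^0(X_j,E_j)\le h^0(X^\circ,E_\infty)$ for all large $j$.
\end{lemma}

\begin{proof}
The curvature of $E_j$ is $k\omega_j-a\Ric_{\omega_j}$. By the Bochner formula, a holomorphic section $s$ satisfies
\begin{equation}\label{eq:bochner}
\nabla^*\nabla s=\tr_{\omega_j}(\ii\Theta_{E_j})\,s=(2k-aS_{\omega_j})\,s .
\end{equation}
This is an elliptic equation whose coefficients converge smoothly on $X^\circ$. By interior estimates, a subsequence of each $s_{j,\alpha}$ converges in $C^\infty_{\rm loc}$ to a holomorphic section of $E_\infty$.

It remains to see that no mass is lost. If $\|s\|=1$, then \eqref{eq:bochner} gives $\|\nabla s\|^2\le2k+1$. Since $|\nabla|s||\le|\nabla s|$ and $\vol(X_j)\geq1$, applying \eqref{eq:sob} to $|s|$ gives $\|s\|_{L^4}^2\le C_S(2k+2)$. By the Cauchy--Schwarz inequality and \eqref{eq:tail},
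\[
\int_{X_j\setminus\chi_j(\Omega_\delta)}|s|^2\le\vol\bigl(X_j\setminus\chi_j(\Omega_\delta)\bigr)^{1/2}\,\|s\|_{L^4}^2\le C\delta^2
\]
for large $j$. Therefore the integral of $\langle s_{j,\alpha},s_{j,\beta}\rangle$ over $\chi_j(\Omega_\delta)$ differs from its integral over $X_j$ by at most $C\delta^2$. Letting $j\to\infty$ and then $\delta\to0$ shows that the limits are orthonormal.
\end{proof}

\subsection{Carrying adjoint sections back}

\begin{lemma}\label{lem:back}
If $a=1$, then $h^0(X_j,E_j)\ge h^0(X^\circ,E_\infty)$ for all large $j$.
\end{lemma}

\begin{proof}
Let $F=H^0(X^\circ,E_\infty)$. By Lemma~\ref{lem:serre}, $\sup|s|\le C\|s\|$ for $s\in F$. For small $\delta$, choose a smooth function $0\le\eta\le1$ that vanishes near $\Sigma$, equals $1$ on $\Omega_\delta$, and has $|\nabla\eta|\le C/\delta$. Since $X_\infty\setminus\Omega_\delta$ has volume at most $C\delta^4$,
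\[
\|\pp(\eta s)\|\le C\delta\|s\|,\qquad \|\eta s\|\ge(1-C\delta^2)\|s\|\qquad(s\in F).
\]
Fix $\delta$ so small that $\|\pp(\eta s)\|<\|\eta s\|$ for all nonzero $s\in F$.

The section $\eta s$ has compact support in $X^\circ$. For large $j$, transporting it by $\chi_j$ and extending by zero gives a smooth section $\sigma_j(s)$ of $E_j$, linear in $s$. By smooth convergence on the support of $\eta$ and compactness of the unit sphere of $F$, for all large $j$ we have
\[
\|\pp\sigma_j(s)\|<\|\sigma_j(s)\|\qquad\text{for all nonzero }s\in F .
\]
By Theorem~\ref{thm:hor}, such a section $\sigma_j(s)$ is not orthogonal to $H^0(X_j,E_j)$. So $\sigma_j$ followed by orthogonal projection is an injective linear map $F\to H^0(X_j,E_j)$.
\end{proof}

\section{Convergence in the Hilbert scheme}\label{sec:flat}

\begin{proposition}\label{prop:hilb}
For all large $j$ we have $P_j=P_\infty$.
\end{proposition}

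\begin{proof}
Fix $k$ as large as Lemma~\ref{lem:serre} requires. Serre duality and the vanishing in Theorem~\ref{thm:hor} give $P_j(-k)=h^0(X_j,K_{X_j}\otimes L_j^k)$. By Lemmas~\ref{lem:limit} and~\ref{lem:back}, for large $j$ this equals $h^0(X^\circ,K_{X^\circ}\otimes L_\infty^k)$, which is $P_\infty(-k)$. Apply this to three different values of $k$. For large $j$, the quadratic polynomials $P_j$ and $P_\infty$ agree at three points, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Discarding finitely many terms, assume $P_j=P_\infty=P$ for all $j$. By Theorem~\ref{thm:mat} and Serre vanishing, there is a multiple $k_0$ of $r$ such that $L_\infty^{k_0}$ and all the $L_j^{k_0}$ are very ample and have no higher cohomology. Each of them then has a space of sections of dimension $N_0+1:=P(k_0)$.

Choose an orthonormal basis of each $H^0(X_j,L_j^{k_0})$, and let $T_j:X_j\to\mathbb P^{N_0}$ be the embedding it defines. By Lemma~\ref{lem:limit} with $a=0$, a subsequence of these bases converges to $N_0+1$ orthonormal elements of $H^0(X^\circ,L_\infty^{k_0})$. By normality this space is $H^0(X_\infty,L_\infty^{k_0})$, so the limits form a basis. They define an embedding $T_\infty:X_\infty\to\mathbb P^{N_0}$, and
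\begin{equation}\label{eq:T}
T_j(\chi_j(x))\to T_\infty(x)\qquad\text{for all }x\in X^\circ .
\end{equation}

Let $\mathcal B$ be the Hilbert scheme of subschemes of $\mathbb P^{N_0}$ with Hilbert polynomial $m\mapsto P(k_0m)$, and let $\mathcal X\subset\mathcal B\times\mathbb P^{N_0}$ be its universal family. By Grothendieck's theorem \cite{Gro}, $\mathcal B$ is projective, hence compact. So the points $b_j=[T_j(X_j)]$ converge along a subsequence to some $b_\infty\in\mathcal B$. It remains to show that $W=\mathcal X_{b_\infty}$ equals $Y=T_\infty(X_\infty)$ as a scheme.

Since $\mathcal X$ is closed, \eqref{eq:T} shows that $T_\infty(X^\circ)$, and hence its closure $Y$, lies in the support of $W$. As $Y$ is reduced, it is a closed subscheme of $W$. Both schemes have Hilbert polynomial $P(k_0m)$. The kernel of the surjection $\mathcal O_W\to\mathcal O_Y$ is thus a coherent sheaf with zero Hilbert polynomial, and so it vanishes. Hence $W=Y$.
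\end{proof}

\section{Applications and discussion}\label{sec:discussion}

\subsection{The partial $C^0$-estimate}
Smooth convergence controls the Bergman function away from $\Sigma$. Near $\Sigma$ a minimum principle is enough, and no gradient estimate is needed.

\begin{proposition}\label{prop:C0}
Along the subsequence in the proof of Theorem~\ref{thm:main}, we have
\[
\liminf_{j\to\infty}\ \inf_{X_j}\rho_{k_0,X_j}>0 .
\]
\end{proposition}

\begin{proof}
Since $L_\infty^{k_0}$ is very ample, it has a section $s_\infty$ of unit norm that vanishes at no point of $\Sigma$. Expanding $s_\infty$ in the limiting basis, we see that it is a $C^\infty_{\rm loc}$-limit of unit norm sections $s_j\in H^0(X_j,L_j^{k_0})$. Choose $c,\delta>0$ with $|s_\infty|>c$ on $X_\infty\setminus\Omega_\delta$, and put $G_j=\chi_j(\Omega_\delta)$. For large $j$ we have $|s_j|>c$ on $\partial G_j=\chi_j(\partial\Omega_\delta)$.

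Where $s_j\ne0$ we have $\ii\partial\pp\log|s_j|^2=-k_0\omega_j<0$, so $|s_j|$ has no positive local minimum. Therefore, on each of the compact sets $\overline{G_j}$ and $X_j\setminus G_j$, either $s_j$ has a zero or $|s_j|>c$ throughout.

By ampleness $s_\infty$ has a zero, which must lie in $\Omega_\delta$. So for large $j$ we have $|s_j|<c$ somewhere in $G_j$, and hence $s_j$ has a zero in $G_j$. The divisor $\{s_j=0\}$ is ample, so it is connected \cite[III, Corollary 7.9]{Har}. As it avoids $\partial G_j$, it is contained in $G_j$. It follows that $\rho_{k_0,X_j}\ge|s_j|^2>c^2$ on $X_j\setminus G_j$. Finally, on $\overline{\Omega_\delta}$ the functions $\rho_{k_0,X_j}\circ\chi_j$ converge uniformly to the Bergman function of $L_\infty^{k_0}$, which is positive there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C0}]
We pass from sequences to the whole class as in \cite[Section 3.1]{DS}. Let $k\geq1$ be any integer. By \eqref{eq:bochner}, a holomorphic section of $L^k$ satisfies $\Delta|s|\ge-2k|s|$ weakly. Moser iteration with \eqref{eq:sob} gives $\sup|s|\le C_k\|s\|$, where $C_k$ depends only on $k$ and $C_S$. Given $x$, choose $s$ of unit norm with $|s(x)|^2=\rho_{k,X}(x)$. Then $\|s^m\|\le C_k^{m-1}$, so
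\begin{equation}\label{eq:power}
\rho_{mk,X}(x)\ge C_k^{2-2m}\rho_{k,X}(x)^m\qquad(m\ge1).
\end{equation}
Let $\epsilon_j>0$ be the least of the numbers $C_k^{2-2m}j^{-m}$ over all factorizations $j!=mk$. If the theorem fails, there are $X_j\in\KK$ with $\inf\rho_{j!,X_j}<\epsilon_j$. By Theorem~\ref{thm:TV} and Proposition~\ref{prop:C0}, some subsequence satisfies $\rho_{k_0,X_j}\ge b_0$ for a fixed $k_0$ and $b_0>0$. For $j\ge\max\{k_0,1/b_0\}$ in this subsequence, \eqref{eq:power} gives $\rho_{j!,X_j}\ge\epsilon_j$, a contradiction.
\end{proof}

\subsection{The role of the hypotheses}
The cscK equation enters only through Theorem~\ref{thm:TV}. Once the polarized orbifold convergence and \eqref{eq:tail} are known, the proof of Theorem~\ref{thm:main} uses only the Sobolev inequality and the bounds on volume and scalar curvature.

Under the corresponding assumptions, the same argument works in any dimension $n\ge2$, for smooth convergence outside a finite set. Quotient singularities are Cohen--Macaulay, so Lemma~\ref{lem:serre} holds with $(-1)^nP_\infty(-k)$ in place of $P_\infty(-k)$. The Sobolev exponent $4$ becomes $2n/(n-1)$, and Proposition~\ref{prop:hilb} uses $n+1$ values of $k$.

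\begin{thebibliography}{99}

\bibitem{And} M. T. Anderson, \emph{Orbifold compactness for spaces of Riemannian metrics and applications}, Math. Ann. \textbf{331} (2005), 739--778.

\bibitem{Bai} W. L. Baily, \emph{On the imbedding of V-manifolds in projective space}, Amer. J. Math. \textbf{79} (1957), 403--430.

\bibitem{Cal} E. Calabi, \emph{Extremal K\"ahler metrics}, Seminar on Differential Geometry, Ann. of Math. Stud. 102, Princeton Univ. Press, 1982, 259--290.

\bibitem{Dem} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.

\bibitem{Don} S. K. Donaldson, \emph{Stability, birational transformations and the K\"ahler--Einstein problem}, Surv. Differ. Geom. \textbf{17} (2012), 203--228.

\bibitem{DS} S. Donaldson and S. Sun, \emph{Gromov--Hausdorff limits of K\"ahler manifolds and algebraic geometry}, Acta Math. \textbf{213} (2014), 63--106.

\bibitem{Gro} A. Grothendieck, \emph{Techniques de construction et th\'eor\`emes d'existence en g\'eom\'etrie alg\'ebrique IV: les sch\'emas de Hilbert}, S\'eminaire Bourbaki, Exp. 221, 1960/61.

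\bibitem{Har} R. Hartshorne, \emph{Algebraic geometry}, Grad. Texts in Math. 52, Springer, 1977.

\bibitem{KoMa} J. Koll\'ar and T. Matsusaka, \emph{Riemann--Roch type inequalities}, Amer. J. Math. \textbf{105} (1983), 229--252.

\bibitem{KM} J. Koll\'ar and S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. 134, Cambridge Univ. Press, 1998.

\bibitem{LWZ} H. Li, B. Wang and K. Zheng, \emph{Calabi flow in the controlled K\"ahler cone}, arXiv:2611.19934, 2026.

\bibitem{Mat} T. Matsusaka, \emph{Polarized varieties with a given Hilbert polynomial}, Amer. J. Math. \textbf{94} (1972), 1027--1077.

\bibitem{Tian} G. Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990), 101--172.

\bibitem{TV1} G. Tian and J. Viaclovsky, \emph{Bach-flat asymptotically locally Euclidean metrics}, Invent. Math. \textbf{160} (2005), 357--415.

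\bibitem{TV2} G. Tian and J. Viaclovsky, \emph{Moduli spaces of critical Riemannian metrics in dimension four}, Adv. Math. \textbf{196} (2005), 346--372.

\bibitem{TV3} G. Tian and J. Viaclovsky, \emph{Volume growth, curvature decay, and critical metrics}, Comment. Math. Helv. \textbf{83} (2008), 889--911.

\bibitem{ZZ} J. Zhang and K. Zhou, \emph{On the geometry of non-collapsed polarized cscK surfaces}, arXiv:2606.02816, 2026.

\end{thebibliography}

\end{document}
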